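\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\gep}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Localization for $(\nabla+\Delta)$-pinning: an elementary proof]
{An elementary proof of localization\\ for $(\nabla+\Delta)$-pinning models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a $(1+1)$-dimensional chain with gradient and Laplacian
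self-interaction, which receives a reward $\gep\ge0$ for each contact with a
defect line. Borecki and Caravenna proved that, for very general potentials,
every $\gep>0$ localizes the chain. Their proof relies on an
infinite-dimensional Perron--Frobenius theorem, on the ergodic theory of
Harris chains and on the renewal theorem. In this note we give a short proof
that uses none of these: it consists of a one-step moment inequality, a
reflection identity and an induction. The integrability assumption on the
gradient potential turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

A semiflexible polymer near an attractive line can be described by a sequence
of heights $\{\phi_i\}_{0\le i\le N}$, which pays an energy both for
stretching and for bending, and which is rewarded whenever $\phi_i=0$. We give
an elementary proof of the theorem of Borecki and Caravenna \cite{BC} that the
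reward, however small, binds such a chain to the line.

\subsection{The model}

Write $\nabla\phi_i:=\phi_i-\phi_{i-1}$ and
$\Delta\phi_i:=\nabla\phi_{i+1}-\nabla\phi_i$. For $N\in\N=\{1,2,\ldots\}$, the
\emph{Hamiltonian} of a field with boundary values
$\phi_{-1}=\phi_0=\phi_N=\phi_{N+1}=0$ is
\begin{equation}\label{eq:H}
  \cH_N(\phi) \;:=\; \sum_{i=1}^{N+1}V_1(\nabla\phi_i)
  \,+\,\sum_{i=0}^{N}V_2(\Delta\phi_i)\,,
\end{equation}
and the \emph{partition function} with pinning strength $\gep\ge0$ is
\begin{equation}\label{eq:Z}
  \cZ_{\gep,N} \;:=\; \int_{\R^{N-1}} e^{-\cH_N(\phi)}
  \prod_{i=1}^{N-1}\big(\gep\,\delta_0(\dd\phi_i)+\dd\phi_i\big)\,.
\end{equation}
(An integral over $\R^0$ is just an evaluation.) The law of the chain is the
measure in \eqref{eq:Z} divided by $\cZ_{\gep,N}$. The potentials
$V_1,V_2:\R\to\R$ are measurable and bounded from below, and they satisfy:
\begin{itemize}
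\item[(H1)] $V_1$ is even and $V_1(x)\to+\infty$ as $|x|\to\infty$;
\item[(H2)] $\sup_{|x|\le\gamma}V_2(x)<\infty$ for some $\gamma>0$, and
$\int_\R|x|\,e^{-V_2(x)}\,\dd x<\infty$.
\end{itemize}
These are the hypotheses of \cite{BC}, except that we omit the requirement
$\int_\R e^{-2V_1(x)}\,\dd x<\infty$. Thus $V_1$ may diverge arbitrarily slowly.

\subsection{Free energy and the main result}

The \emph{free energy} and the \emph{critical value} are
\[
  F(\gep) \;:=\; \liminf_{N\to\infty}\frac1N
  \log\frac{\cZ_{\gep,N}}{\cZ_{0,N}}\,,
  \qquad
  \gep_c \;:=\; \inf\{\gep\ge0:\ F(\gep)>0\}\,.
\]
In \cite{BC} the free energy is defined as the corresponding limit, whose
existence we do not need. The chain is called \emph{localized} when
$F(\gep)>0$; see \cite{G} and \cite[\S1.2]{BC} for what this says about the
density of contacts. With the gradient interaction alone one has $\gep_c=0$
(see e.g.\ \cite{BFO}), while with the Laplacian interaction alone one has
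$\gep_c>0$ \cite{CD}. The mixed case was settled in \cite{B} for quadratic
potentials and in \cite{BC} in general. We prove it in the following form.

\begin{thm}\label{th:main}
Assume {\rm(H1)} and {\rm(H2)}. Then $\gep_c=0$. More precisely, there is
$C_0<\infty$, depending only on $V_1$ and $V_2$, such that
\[
  F(\gep)\;\ge\;\tfrac15\,e^{-C_0/\gep^2}\;>\;0
  \qquad\text{for every }\gep>0\,.
\]
\end{thm}

\begin{rem}
The main task, here as in \cite{BC}, is to show that $\cZ_{0,2n}$ is smaller
than its exponential order by at most a factor $O(n)$. In \cite{BC} this is
done by constructing eigenfunctions of a Hilbert--Schmidt transfer operator,
using them to define a Markov chain, checking that this chain is a positive
Harris $T$-chain, and applying the $f$-norm ergodic theorem of \cite{MT}. The
point of this note is that no eigenfunction and no convergence statement is
needed. Bounds up to constant factors suffice, and they follow from cutting the
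chain in two and reflecting one piece (Propositions~\ref{pr:end}
and~\ref{pr:bulk}).
\end{rem}

\begin{rem}
Three ingredients are borrowed, and are proved again below. The use of
reflection at the midpoint together with the Cauchy--Schwarz inequality, in
Proposition~\ref{pr:free}, is from \cite[\S2.3]{BC}. The factorization at two
adjacent contacts, in Section~\ref{sec:lb}, is from \cite{CD} and
\cite[\S3.1]{BC}. Finally, Proposition~\ref{pr:end} bounds a ratio by playing
an upper drift inequality against a lower one. This device is familiar from the
study of killed processes and non-conservative semigroups \cite{CV,BCGM}, and
a related drift inequality, involving the eigenfunction, appears in
\cite[\S2.2]{BC}.
\end{rem}

\subsection{Organization of the paper}

The proof has two parts:
\begin{itemize}
\item in Section~\ref{sec:open} we release the right end of the unpinned chain
($\gep=0$), bound the first moment of its gradients, and deduce estimates on
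$\cZ_{0,N}$;
\item in Section~\ref{sec:lb} we insert these estimates into a recursive
inequality for $\cZ_{\gep,N}$ and obtain Theorem~\ref{th:main}.
\end{itemize}

\subsection{Notation and two basic facts}

Adding constants to $V_1$ and $V_2$ does not change $\cZ_{\gep,N}/\cZ_{0,N}$,
so we assume $V_1,V_2\ge0$. We set
\[
  f:=e^{-V_1},\qquad g:=e^{-V_2},\qquad w(x):=1+|x|,\qquad
  I:=[-\tfrac\gamma2,\tfrac\gamma2],\qquad c:=\inf_{|x|\le\gamma}g(x)\,.
\]
Then $0<f,g\le1$, and (H2) gives $c>0$ and $\|wg\|_1<\infty$. Note that
\begin{equation}\label{eq:c}
  g(-x-x')\;\ge\;c\,\ind_I(x)\,\ind_I(x')\,,\qquad
  g(-x)\;\ge\;c\,\ind_I(x)\,.
\end{equation}
Also $0<\cZ_{\gep,N}\le(\gep+\|g\|_1)^{N-1}$: in \eqref{eq:Z}, keep only the
factors $g(\Delta\phi_i)$ with $i\le N-2$ and integrate
$\phi_{N-1},\ldots,\phi_1$ in this order.

We use two textbook facts. The convolution of a function in $L^1(\R)$ with a
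function in $L^\infty(\R)$ is continuous. If $0<u_{m+n}\le u_mu_n$ for all
$m,n\in\N$, then $u_n^{1/n}$ converges to $\inf_n u_n^{1/n}$ (Fekete's lemma).

\section{An open chain viewpoint}\label{sec:open}

\subsection{The open chain and its reflection}

For $y=(y_1,\ldots,y_n)\in\R^n$, with the convention $y_0:=0$, let
\[
  \rho_n(y)\;:=\;\prod_{i=1}^n f(y_i)\,g(y_i-y_{i-1})\,.
\]
This is the weight of a chain with gradients $y_1,\ldots,y_n$ whose right end
is left open. Comparing with \eqref{eq:H}, we have
\begin{equation}\label{eq:weight}
  e^{-\cH_N(\phi)}\;=\;f(0)\,g(-z_N)\,\rho_N(z)\,,\qquad
  \text{where } z=(\nabla\phi_1,\ldots,\nabla\phi_N)\,.
\end{equation}

Two open chains $y\in\R^m$ and $y'\in\R^n$ can be joined at their open ends,
by reading the second one backwards:
\[
  y\oplus y'\;:=\;(y_1,\ldots,y_m,-y'_n,\ldots,-y'_1)\in\R^{m+n}\,.
\]
The map $(y,y')\mapsto y\oplus y'$ is a bijection preserving Lebesgue measure.
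Reversing both the order and the signs preserves consecutive differences,
since $(-y'_{i-1})-(-y'_i)=y'_i-y'_{i-1}$, and $f$ is even. Hence
\begin{equation}\label{eq:glue}
  g(-z_{m+n})\,\rho_{m+n}(z)\;=\;g(-y_m-y'_n)\,\rho_m(y)\,\rho_n(y')\,,
  \qquad\text{where } z=y\oplus y'\,.
\end{equation}

\subsection{Some moment bounds}

We work with the two sequences
\[
  a_n:=\int_{\R^n}\ind_I(y_n)\,\rho_n(y)\,\dd y\,,\qquad
  b_n:=\int_{\R^n}w(y_n)\,\rho_n(y)\,\dd y\,.
\]
Clearly $0<a_n\le b_n$. We first show that they are comparable.

\begin{prop}\label{pr:end}
There are $\kappa>0$ and $C<\infty$ such that $a_{n+1}\ge\kappa\,a_n$ and
$b_n\le C\,a_n<\infty$ for all $n\in\N$.
\end{prop}

\begin{proof}
For measurable $h\ge0$ put $(\cK h)(x):=\int_\R f(t)\,g(t-x)\,h(t)\,\dd t$, so that
\[
  a_{n+1}=\int(\cK\ind_I)(y_n)\,\rho_n(y)\,\dd y\,,\qquad
  b_{n+1}=\int(\cK w)(y_n)\,\rho_n(y)\,\dd y\,.
\]
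The function $\cK\ind_I$ is strictly positive, and it is continuous, being the
convolution of $f\ind_I\in L^1$ with $g(-\,\cdot)\in L^\infty$. Thus
$\kappa:=\min_I\cK\ind_I>0$ and $a_{n+1}\ge\kappa\,a_n$.

Since $w(x+t)\le w(x)\,w(t)$, we have
\[
  \frac{(\cK w)(x)}{w(x)}\;\le\;\int_\R f(x+t)\,w(t)\,g(t)\,\dd t
  \;\le\;\|wg\|_1\,.
\]
In particular every $b_n$ is finite. By (H1) and dominated convergence, the
integral tends to $0$ as $|x|\to\infty$. So $\cK w\le\frac\kappa2 w$ outside a
compact interval. On that interval $\cK w$ is bounded and $\cK\ind_I$ is
bounded away from zero. Therefore, for some $A<\infty$,
\[
  \cK w\;\le\;\tfrac\kappa2\,w+A\,\cK\ind_I\qquad\text{on }\R\,.
\]
Integrating gives $b_{n+1}\le\frac\kappa2 b_n+A\,a_{n+1}$, and dividing by
$a_{n+1}\ge\kappa\,a_n$ gives
\[
  \frac{b_{n+1}}{a_{n+1}}\;\le\;\frac12\,\frac{b_n}{a_n}+A\,.
\]
By induction, $b_n/a_n\le C:=\max\{b_1/a_1,\,2A\}$.
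\end{proof}

Every site is the open end of the piece of chain to its left. Through
\eqref{eq:glue}, this carries the bound at the end over to the bulk.

\begin{prop}\label{pr:bulk}
The limit $\lambda:=\lim_n a_n^{1/n}$ exists in $(0,\infty)$, and there are
$D,R\in(0,\infty)$ such that, for all $1\le m\le n$,
\begin{equation}\label{eq:bulk}
  a_n\;\ge\;\frac{\lambda^n}{D}\,,\qquad
  \int_{\R^n}|y_m|\,\ind_I(y_n)\,\rho_n(y)\,\dd y\;\le\;R\,a_n\,.
\end{equation}
\end{prop}

\begin{proof}
Let $m,k\in\N$ and $n=m+k$. Multiply \eqref{eq:glue} by $w(z_m)=w(y_m)$ and
integrate. Using \eqref{eq:c} on the left side and $g\le1\le w$ on the right
side, we get
\begin{equation}\label{eq:cut}
  c\,a_n\;\le\;c\int w(z_m)\,\ind_I(z_n)\,\rho_n(z)\,\dd z
  \;\le\;b_m\,b_k\;\le\;C^2\,a_m\,a_k\,.
\end{equation}
Now integrate \eqref{eq:glue} as it stands. Using \eqref{eq:c} on the right
side and $g\le w$ on the left side, we get
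\begin{equation}\label{eq:join}
  c\,a_m\,a_k\;\le\;b_n\;\le\;C\,a_n\,.
\end{equation}
By \eqref{eq:cut}, the sequence $D\,a_n$ with $D:=C^2/c$ is submultiplicative.
By Fekete's lemma, $\lambda$ exists and $\lambda^n\le D\,a_n$. Moreover
$\lambda\ge\kappa>0$ by Proposition~\ref{pr:end}. Finally, \eqref{eq:cut} and
\eqref{eq:join} give the second bound in \eqref{eq:bulk} for $m<n$ with the
constant $C^3/c^2$. For $m=n$ it holds with the constant $\gamma/2$.
\end{proof}

\subsection{Some bounds on the unpinned partition function}

\begin{prop}\label{pr:free}
There is $\alpha>0$ such that
\begin{equation}\label{eq:free}
  \limsup_{N\to\infty}\frac1N\log\cZ_{0,N}\;\le\;\log\lambda\,,\qquad
  \cZ_{0,2n}\;\ge\;\frac{\alpha}{n}\,\lambda^{2n+1}
  \quad\text{for all }n\in\N\,.
\end{equation}
\end{prop}

\begin{proof}
The change of variables from heights to gradients has Jacobian one. For
$N\ge2$, the right side of \eqref{eq:weight} is at most
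$\rho_{N-1}(z_1,\ldots,z_{N-1})$, because $f,g\le1$. Hence
$\cZ_{0,N}\le b_{N-1}\le C\,a_{N-1}$, which gives the upper bound.

For the lower bound, define for $s\in\R$
\[
  p_n(s)\;:=\;\int_{\R^{n-1}}\ind_I(\nabla\phi_n)\,
  \rho_n(\nabla\phi_1,\ldots,\nabla\phi_n)\,\dd\phi_1\cdots\dd\phi_{n-1}\,,
  \qquad \phi_0=0,\ \ \phi_n=s\,.
\]
Then $\int p_n(s)\,\dd s=a_n$. Since $s$ is the sum of the $n$ gradients,
\eqref{eq:bulk} gives $\int|s|\,p_n(s)\,\dd s\le Rn\,a_n$. By Markov's
inequality,
\[
  \int_{-2Rn}^{2Rn}p_n(s)\,\dd s\;\ge\;\frac{a_n}{2}\,.
\]
Now take $N=2n$ and put $\phi'_i:=\phi_{2n-i}$. The two halves
$(\phi_i)_{0\le i\le n}$ and $(\phi'_i)_{0\le i\le n}$ both start at $0$ and
end at $s=\phi_n$. If $y,y'\in\R^n$ are their gradients, then
$(\nabla\phi_1,\ldots,\nabla\phi_{2n})=y\oplus y'$. So \eqref{eq:weight},
\eqref{eq:glue} and \eqref{eq:c} yield
\[
  e^{-\cH_{2n}(\phi)}\;\ge\;c\,f(0)\cdot\ind_I(y_n)\,\rho_n(y)\cdot
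  \ind_I(y'_n)\,\rho_n(y')\,.
\]
We integrate each half with $s$ fixed, and then apply the Cauchy--Schwarz
inequality on $[-2Rn,2Rn]$:
\[
  \cZ_{0,2n}\;\ge\;c\,f(0)\int_\R p_n(s)^2\,\dd s
  \;\ge\;\frac{c\,f(0)}{4Rn}\Big(\frac{a_n}{2}\Big)^2
  \;\ge\;\frac{c\,f(0)}{16RD^2}\,\frac{\lambda^{2n}}{n}\,.
\]
This is the lower bound, with $\alpha:=c\,f(0)/(16RD^2\lambda)$.
\end{proof}

\section{A lower bound on the pinned partition function}\label{sec:lb}

\subsection{A renewal inequality}

Let $1\le m\le N-2$. If $\phi_m=\phi_{m+1}=0$, then \eqref{eq:H} splits as
\[
  \cH_N(\phi)\;=\;\cH_m(\phi)+\cH_{N-m-1}(\phi_{m+1+\,\cdot})\,.
\]
Expand the product in \eqref{eq:Z}, and consider the terms in which the first
Dirac mass is at site $m$ and is followed by another one at site $m+1$. By the
splitting, their total is $\gep^2\,\cZ_{0,m}\,\cZ_{\gep,N-m-1}$. Different
values of $m$ select different terms, and all terms are non-negative, so
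\begin{equation}\label{eq:renewal}
  \cZ_{\gep,N}\;\ge\;\gep^2\sum_{m=1}^{N-2}\cZ_{0,m}\,\cZ_{\gep,N-m-1}\,.
\end{equation}

\subsection{Proof of Theorem~\ref{th:main}}

Fix $\gep>0$ and set
\[
  C_0:=\frac2\alpha\,,\qquad L:=\big\lfloor e^{C_0/\gep^2}\big\rfloor\ge1\,,
  \qquad \theta:=2^{1/(2L+1)}>1\,.
\]
Since $\sum_{n=1}^L 1/n\ge\log(L+1)\ge C_0/\gep^2$, the lower bound in
\eqref{eq:free} gives
\begin{equation}\label{eq:one}
  \gep^2\sum_{n=1}^{L}\frac{\cZ_{0,2n}}{(\theta\lambda)^{2n+1}}
  \;\ge\;\frac{\alpha\gep^2}{2}\sum_{n=1}^L\frac1n\;\ge\;1\,.
\end{equation}
Choose $\eta>0$ such that $\cZ_{\gep,N}\ge\eta\,(\theta\lambda)^N$ for
$1\le N\le2L+1$. This inequality then holds for every $N$, by induction:
if $N\ge2L+2$ and it holds below $N$, then \eqref{eq:renewal} and
\eqref{eq:one} give
\[
  \cZ_{\gep,N}\;\ge\;\gep^2\sum_{n=1}^L\cZ_{0,2n}\;
  \eta\,(\theta\lambda)^{N-2n-1}\;\ge\;\eta\,(\theta\lambda)^N\,.
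\]
Together with the upper bound in \eqref{eq:free}, this shows that
\[
  F(\gep)\;\ge\;\log\theta\;=\;\frac{\log2}{2L+1}\;\ge\;\frac{1}{5L}
  \;\ge\;\frac15\,e^{-C_0/\gep^2}\,,
\]
and the proof is complete.\qed

\begin{rem}
This bound has the same form as the one obtained in \cite[\S3.2]{BC}. It is
not expected to be sharp: the order conjectured there, as $\gep\downarrow0$,
is $\gep^2$. We do not address that question.
\end{rem}

\begin{thebibliography}{9}

\bibitem{BCGM}
V.~Bansaye, B.~Cloez, P.~Gabriel and A.~Marguet,
\emph{A non-conservative Harris ergodic theorem},
J. London Math. Soc. \textbf{106} (2022); arXiv:1903.03946.

\bibitem{BFO}
E.~Bolthausen, T.~Funaki and T.~Otobe,
\emph{Concentration under scaling limits for weakly pinned Gaussian random
walks}, Probab. Theory Related Fields \textbf{143} (2009), 441--480.

\bibitem{B}
M.~Borecki,
\emph{Pinning and wetting models for polymers with
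$(\nabla+\Delta)$-interaction}, Ph.D. thesis, TU Berlin.

\bibitem{BC}
M.~Borecki and F.~Caravenna,
\emph{Localization for $(1+1)$-dimensional pinning models with
$(\nabla+\Delta)$-interaction},
Electron. Commun. Probab. \textbf{15} (2010), 534--548; arXiv:1006.0875.

\bibitem{CD}
F.~Caravenna and J.-D.~Deuschel,
\emph{Pinning and wetting transition for $(1+1)$-dimensional fields with
Laplacian interaction}, Ann. Probab. \textbf{36} (2008), 2388--2433.

\bibitem{CV}
N.~Champagnat and D.~Villemonais,
\emph{General criteria for the study of quasi-stationarity},
Electron. J. Probab. \textbf{28} (2023); arXiv:1712.08092.

\bibitem{G}
G.~Giacomin, \emph{Random polymer models}, Imperial College Press, 2007.

\bibitem{MT}
S.~Meyn and R.~L.~Tweedie, \emph{Markov chains and stochastic stability},
second edition, Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
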